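\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}

\begin{document}

\title{Non-Gibbsianness for low-temperature Ising measures under the majority rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nearest-neighbor Ising model on $\Z^d$ and replace each block of side length $b$ by the sign of its magnetization, with ties broken by a fair coin. In zero field, this renormalization map was known to destroy the Gibbs property at low temperatures for $d=2$ and the special sizes $b=7,41,239,\dots$. We prove that it does so for every $b\ge2$ in the plane, and for every even $b$ in all dimensions $d\ge2$. In particular, the $2\times2$, $3\times3$ and $2\times2\times2$ majority rules do not produce a renormalized Hamiltonian. The result extends to small magnetic fields.
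\end{abstract}

\smallskip
\noindent{\bf AMS 2000 subject classification:} primary: 82B28, 82B20; secondary: 60K35

\smallskip
\noindent{\em Keywords: Gibbsianness, majority rule, renormalization group, two-layer representation, translational-symmetry breaking, Peierls' argument}

\section{Introduction}

A real-space renormalization transformation divides the lattice into blocks and assigns one new spin to each block. Applied to a Gibbs measure $\mu$, the {\em first-layer measure}, it yields the law $\mu'$ of the block spins, the {\em second-layer measure}. Renormalization theory treats this operation as a map between Hamiltonians, which presupposes that $\mu'$ is again a Gibbs measure. For Ising spins the standard choice is the majority rule. It underlies early analytic computations \cite{NL} as well as Monte Carlo renormalization \cite{Sw}, and it is mostly used with blocks of side length two or three.

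Griffiths and Pearce \cite{GP} and Israel \cite{Is} saw that the presupposition can fail, because the first layer may undergo a phase transition once the block spins are prescribed. Van Enter, Fern\'andez and Sokal \cite{EFS} turned this into a rigorous theory. They proved that $\mu'$ is non-Gibbsian at low temperatures for decimation and for Kadanoff transformations, for all block sizes and all $d\ge2$. For the majority rule, however, their argument needs $d=2$ and an arithmetic condition on the side length $b$, which holds for $b=7,41,239,\dots$. Other block sizes and higher dimensions were left open.

Van Enter, Fern\'andez and Koteck\'y \cite{EFK} later treated the majority rule in magnetic fields that are not too weak, which excludes the coexistence line. In the opposite direction, Kennedy \cite{Ke} gave evidence that the $2\times2$ rule is well behaved near the critical point, and Haller and Kennedy \cite{HK} proved such regularity for certain other transformations. To our knowledge, the zero-field problem has remained open for all the block sizes that are used in practice.

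\subsubsection*{Informal result: The standard majority rules fail at low temperatures}

We solve the problem in the plane for all block sizes, and in higher dimensions for all even block sizes, see Theorems~\ref{thm_even} and~\ref{thm_odd}.

The guiding idea comes from the work of Jahnel and K\"ulske \cite{JK} on Bernoulli fields under removal of isolated sites. There, prescribing the second layer imposes a hard constraint on the first layer. The constrained model breaks translational symmetry, and the position of a fully occupied region selects its phase, with no help from spin-flip symmetry. We find the same structure behind the majority rule. If the block spins form a checkerboard, then the original spins order in stripes of width $b$. A slab of plus blocks selects one of the striped phases, according to the parity of its position. Two such slabs therefore interact with a strength per unit area that does not decay with their distance, and this is impossible for a Gibbs measure.

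For $b=d=2$, the striped ground states go back to \cite{Ke}. Our main new ingredient is a sharp isoperimetric inequality for a single block, which identifies the ground states for all block sizes in question. For odd $b$ there are infinitely many of them. We therefore give a self-contained Peierls argument. It borrows the truncation of contours from Pirogov--Sinai theory \cite{Za}, but uses an entropy inequality in place of cluster expansions.

Section~\ref{sec_set} contains the setting and the results, and Section~\ref{sec_proofs} contains the proofs.

\section{Setting and main results}\label{sec_set}

Let $\mu$ be a Gibbs measure on $\{-1,1\}^{\Z^d}$ at inverse temperature $\beta$ for the Hamiltonian
\[
-\sum_{\{i,i'\}:\,|i-i'|_1=1}\s_i\s_{i'}-h\sum_i\s_i .
\]
Fix $b\ge2$. The {\em block} $x\in\Z^d$ is the set $bx+\{0,\dots,b-1\}^d$, and $m_x(\s)$ denotes the sum of its spins. Given $\s$, the block spins $\eta_x\in\{-1,1\}$ are independent with distribution
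\[
T_x(\eta_x|\s)=\begin{cases}1&\text{if }\eta_xm_x(\s)>0,\\ 1/2&\text{if }m_x(\s)=0,\\ 0&\text{if }\eta_xm_x(\s)<0.\end{cases}
\]
We write $\mu'$ for the law of $\eta$.

A {\em specification} for $\mu'$ is a consistent and proper family of versions of its finite-volume conditional probabilities. It is {\em quasilocal} if these versions are continuous in the conditioning, for the product topology. Every Gibbs measure for a uniformly absolutely summable potential has a quasilocal specification \cite{Ge}.

\begin{thm}(Non-Gibbsianness for even blocks)\label{thm_even}
Let $d\ge2$ and let $b\ge2$ be even. Then there are $\beta_0<\infty$ and $h_0>0$, depending on $b$ and $d$, such that the following holds for all $\beta\ge\beta_0$ and $|h|\le h_0$. If $\mu$ is any translation-invariant Gibbs measure, then $\mu'$ has no quasilocal specification.
\end{thm}

For odd $b$ there are no ties and the transformation is deterministic.

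\begin{thm}(Non-Gibbsianness for odd blocks in the plane)\label{thm_odd}
The same conclusion holds for $d=2$ and every odd $b\ge3$.
\end{thm}

Both theorems apply to the plus and minus phases at $h=0$, and to the unique Gibbs measure at small $h\ne0$. We show that already the single-site conditional probabilities of $\mu'$ have no continuous version. The case of odd $b$ in dimensions $d\ge3$ is not covered, and we make no claim about the critical point.

\section{Proofs}\label{sec_proofs}

We prove the two theorems together, so that $d=2$ whenever $b$ is odd. First we find the ground states of the first layer under checkerboard conditioning. Then a Peierls argument gives free-energy bounds for the striped phases in volumes of arbitrary shape. Finally, we use these bounds to compare three periodic block-spin configurations, and reach a contradiction with quasilocality.

Constants $c,C>0$ depend only on $b$ and $d$ and may change from line to line. Distances between blocks, adjacency and connectedness refer to the supremum norm. Two blocks are {\em neighbors} if they share a face. We write $\mathbf e_1,\dots,\mathbf e_d$ for the unit vectors.

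\subsection{Ground states of the constrained first-layer model}

Given $\eta$, we call $\eta_x$ the {\em sign} of block $x$. A spin is {\em right} if it equals the sign of its block, and {\em wrong} otherwise. We only consider {\em admissible} configurations, in which at least half of the spins of each block are right. An edge is {\em broken} if its two spins differ. Until Section~\ref{sec_non}, the signs form the checkerboard
\[
s_x=(-1)^{x_1+\dots+x_d}.
\]

\subsubsection{The striped configurations}

Let $q=(j,\epsilon)$ with $j\in\{1,\dots,d\}$ and $\epsilon=\pm1$. For a site $i$ in block $x$, define
\[
\om^q_i=\begin{cases}\epsilon(-1)^{x_j}&\text{if }i_j-bx_j<(b-1)/2,\\ -\epsilon(-1)^{x_j}&\text{if }i_j-bx_j>(b-1)/2,\\ s_x&\text{if }i_j-bx_j=(b-1)/2.\end{cases}
\]
The last case occurs only for odd $b$, and these sites form the {\em middle lines}.

For even $b$, put $G_q=\{\om^q\}$. For odd $b$, let $G_q$ consist of the admissible configurations that agree with $\om^q$ off the middle lines and obey two rules on each middle line. First, within each block the right spins form an interval. Second, two consecutive spins in different blocks are never both wrong.

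We will use three properties, all immediate from the definition.
\begin{itemize}
\item[(G1)] The spins in any single block of a configuration in $\bigcup_qG_q$ determine $q$.
\item[(G2)] If any set of blocks of $\s\in G_q$ is replaced by the corresponding blocks of $\om^q$, the result is in $G_q$.
\item[(G3)] The coordinate permutations and the translation of the block lattice by $\mathbf e_1+\mathbf e_2$ preserve $s$. The group they generate permutes the pairs $(\om^q,G_q)$ transitively.
\end{itemize}

\subsubsection{An inequality for a single block}

We call direction $1$ {\em vertical} and the other directions {\em lateral}. A block consists of $N=b^{d-1}$ vertical {\em segments}, and also of $b$ horizontal {\em slices}. Let $a$ be the number of its segments that contain a right spin. Let $I$ be the number of broken lateral edges inside the block.

For odd $b=2k+1$, the two outermost segments are the {\em sides} of the block. A side is {\em weak} if it has at most $k$ right spins, and {\em balanced} if it has $k$ or $k+1$. Let $v\in\{0,1,2\}$ be the number of weak sides. For even $b$, put $v=0$.

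\begin{lem}\label{lem_block}
Every admissible block satisfies $I\ge v$ and
\begin{equation}\label{eq_block}
2a+I\ge2N+v.
\end{equation}
If $b$ is even and equality holds in \eqref{eq_block}, then either all slices are constant, or the block is cut orthogonally to some lateral direction into a right half and a wrong half.

If $b$ is odd and equality holds in \eqref{eq_block}, then one of the following holds.
\begin{itemize}
\item[\rm(F)] $I=v$. There is a set $J$ of at least $k+1$ heights such that the right spins of each segment occupy $J$, except in a stretch of segments at each weak side, where one element of $J$ is missing. If $v\ge1$, then $|J|=k+1$ and both sides are balanced.
\item[\rm(V)] $a<b$ and $v=1$. The weak side has no right spin, the other side has at least $k+2$, and each slice contains at most one broken edge.
\end{itemize}
For odd $b$, the description in {\rm(F)} holds whenever $I=v$.
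\end{lem}

\begin{proof}
Let $b$ be even, and let $\rho_l$ be the fraction of right spins in slice $l$. The Efron--Stein inequality \cite{ES} bounds the variance of a function on a product space by the sum, over the coordinates, of its mean variance along lines. Equality holds only for sums of functions of single coordinates. An indicator has variance at most $1/4$ on a non-constant line, and a slice has $N/b$ lines in each lateral direction. Hence slice $l$ contains at least $(4N/b)\rho_l(1-\rho_l)$ broken edges. If equality holds, the slice is constant or is cut into two halves by a coordinate hyperplane.

Since $\rho_l\le a/N$ and $\sum_l\rho_l\ge b/2$, we get
\[
I\ge\frac{4N}b\Big(1-\frac aN\Big)\sum_l\rho_l\ge2(N-a).
\]
If $a=N$, equality means $I=0$. If $a<N$, equality forces $\rho_l\in\{0,a/N\}$, then $a/N=1/2$, and then $\rho_l=1/2$ for all $l$. So all slices are identical and are cut into halves.

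Now let $b$ be odd, so that $N=b$. Some segment has at least $k+1$ right spins. There is a broken lateral edge between this segment and each weak side. This gives $I\ge v$, the description of the case $I=v$, and the lemma for $a=b$.

Suppose that $a<b$. Then some segment is entirely wrong, so every slice with a right spin contains a broken edge. Let $r_1$ and $r_2$ count the slices with exactly one broken edge whose right spins touch the first and the second side, respectively. Let $r_0$ count the slices with at least two broken edges, and put $\rho=r_0+\max(r_1,r_2)$. The entirely wrong segment separates the right spins of the first two kinds of slices. So no segment has more than $\rho$ right spins, and $a\rho>b^2/2$. As $a\le b-1$, this gives $\rho\ge k+2$. It also gives $2a+\rho\ge2\sqrt{2a\rho}>2b$. Therefore
\[
2a+I\ge2a+r_1+r_2+2r_0\ge2b+1+r_0+\min(r_1,r_2).
\]
If $v=0$, then \eqref{eq_block} is strict. If $v=2$, then $r_1,r_2\le k$, so $r_0\ge2$ and \eqref{eq_block} is again strict. If $v=1$, then \eqref{eq_block} holds, and equality requires $r_0=\min(r_1,r_2)=0$. This is case (V).
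\end{proof}

\subsubsection{The excess energy}

We now write the number of broken edges as a constant plus non-negative local terms. For a segment, let $\chi$, $\chi^-$ and $\chi^+$ be the indicators that some spin, the bottom spin and the top spin is right, respectively. Consider the following integer-valued terms.
\begin{itemize}
\item[(T1)] For each segment: its number of broken edges minus $(2\chi-\chi^--\chi^+)$. This is non-negative, and zero exactly when its right spins form a possibly empty interval.
\item[(T2)] For each vertical edge between two blocks: the indicator that it is broken, minus $(\chi^++\chi^--1)$. Here $\chi^+$ refers to the segment below the edge and $\chi^-$ to the one above. The blocks have opposite signs, so the term is $2$ if both spins are wrong and zero otherwise.
\item[(T3)] For each block: $2a+I-2N-v$.
\item[(T4)] For each pair of lateral neighbors: the number of broken edges between them. For odd $b$ we subtract $1$ and add the number of weak sides among the two facing sides.
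\end{itemize}
For odd $b$, two facing sides that are not weak must differ. So (T4) is non-negative and vanishes in exactly two cases. Either the facing sides are identical, and then exactly one is weak. Or they differ at a single site and neither is weak, and then both are balanced.

Assign each term to the lexicographically first block that it involves, and let the {\em excess} $e_x(\s)$ be the sum of the terms assigned to $x$. When the terms are added, all occurrences of $\chi$, $\chi^\pm$, $a$ and $v$ cancel. Thus, in any finite union of blocks and up to boundary terms,
\begin{equation}\label{eq_excess}
\#\{\text{broken edges}\}=\sum_x\big(e_*+e_x(\s)\big),
\end{equation}
where $e_*=N$ for even $b$ and $e_*=b+1$ for odd $b$.

\begin{lem}\label{lem_ground}
An admissible configuration has $e_x=0$ for all $x$ if and only if it belongs to $\bigcup_qG_q$.
\end{lem}

\begin{proof}
All terms vanish on each $G_q$ by inspection. Conversely, suppose that they all vanish.

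A {\em layer} is the set of blocks with a given value of $x_1$. Call a layer a {\em wall} if it agrees with an element of $G_{(1,1)}\cup G_{(1,-1)}$. Call a block {\em full} if all its spins are right. For even $b$, call a block {\em upright} if it is cut into a right and a wrong half orthogonally to a lateral direction. For odd $b$, call it upright if one side is entirely right and the $k$ segments nearest to the other side are entirely wrong.

\smallskip
{\em Step 1. Each layer is a wall, or it consists of full and upright blocks with no broken edge between lateral neighbors.}

Let $b$ be even. Suppose that some block of the layer has constant slices but is not constant. Its lateral faces vary in the vertical direction, which those of upright blocks do not. By Lemma~\ref{lem_block} and (T4), all blocks of the layer then carry the same vertical profile. By (T1) and admissibility, each sign occupies an interval of length $b/2$ in this profile. So the layer is a wall. If there is no such block, we are in the second case.

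Let $b$ be odd. By Lemma~\ref{lem_block} and (T4), either all sides in the layer are balanced or none is.

Suppose that all are balanced. Then every block is of kind (F) with $|J|=k+1$. By (T1) and (T4), the right spins of two facing sides form two intervals that cover all heights and overlap in at most one point. So these intervals contain opposite endpoints of $\{0,\dots,b-1\}$. In each block, the intervals of both sides lie in the interval $J$, which contains only one endpoint. Hence the $k$ lowest slices of the whole layer have one sign, and the $k$ highest have the other. The two rules on the middle line follow from (F) and (T4). So the layer is a wall.

Suppose that no side is balanced. Then facing sides are identical and one of them is weak. The weak one belongs to a block of kind (V), so all sides are constant. Blocks of kind (F) are then full. Blocks of kind (V) have $I=b$, hence $a=k+1$, and are upright.

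\smallskip
{\em Step 2. If all blocks of sign $t$ in a layer have bottom slice equal to $t$, then this layer is a wall with bottom $t$.}

Otherwise, by Step 1, the blocks of sign $t$ are full. Each block of sign $-t$ is full or upright, so it has a lateral face equal to $-t$. This face creates broken edges with a neighbor, a contradiction.

If a wall has top slice $t$, then (T2) gives the hypothesis of Step 2 for the layer above. The same argument works downwards. So if there is one wall, the configuration lies in $G_{(1,1)}\cup G_{(1,-1)}$.

\smallskip
{\em Step 3. There is no wall.}

All blocks are now full or upright. By (T2), two upright blocks on top of each other cannot have entirely wrong segments in the same position. So they are cut in the same direction, and their constant faces carry the same spins.

Suppose that $x$ is full, say of sign $+$. Then $x\pm\mathbf e_2$ are upright and have plus faces towards $x$. Let $y=x+\mathbf e_1$. The blocks $y\pm\mathbf e_2$ have sign $+$ and are full or upright. In both cases they have plus faces towards $y$. So both faces of $y$ in direction $2$ are plus, which is impossible for a full or upright block of sign $-$.

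Hence all blocks are upright. Matching their faces shows that they are all cut in the same direction $j$, with the alternation of some $\om^{(j,\epsilon)}$. This finishes the proof for even $b$.

For odd $b$, consider the $k$ segments of a block that are nearest to its entirely right side. The segments above and below them are entirely wrong. By (T2) and (T1), they are therefore entirely right. On the middle lines, (T1) and (T2) are exactly the rules defining $G_{(2,\epsilon)}$.
\end{proof}

\subsection{Symmetry breaking via a Peierls argument}\label{sec_pei}

Put $K=1+\beta|h|$. For admissible $\s$ define
\[
W(\s)=\prod_xe^{-2\beta e_x(\s)}w_x(\s),\qquad
w_x(\s)=\frac{T_x(\eta_x|\s)\,e^{\beta hm_x(\s)}}{T_x(s_x|\om^q)\,e^{\beta hm_x(\om^q)}} .
\]
The denominator does not depend on $q$, and $|\log w_x|\le CK$. Let $\eta=s$, and let $\s$ differ from $\om^q$ in finitely many blocks. By \eqref{eq_excess}, $W(\s)$ is then the ratio of the first-layer weights of $\s$ and $\om^q$. In particular, it is invariant under the symmetries in (G3).

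\subsubsection{Contours}

Call a block {\em faulty} if $\s$ agrees with no element of $\bigcup_qG_q$ on the blocks within distance $1$ of it. A non-faulty block has excess zero and, by (G1), a unique {\em label} $q$. Adjacent non-faulty blocks have the same label. By Lemma~\ref{lem_ground} and compactness, there is $r=r(b,d)\ge2$ such that every faulty block is within distance $r$ of a block with positive excess.

Call a block {\em incorrect} if it is within distance $r$ of a faulty block, and {\em correct} otherwise. The connected components of the set of incorrect blocks are the {\em contours}. Every block of a contour $\gamma$ is within distance $2r$ of a block of $\gamma$ with positive excess. Thus
\begin{equation}\label{eq_pei}
\sum_{x\in\gamma}e_x\ge c|\gamma|.
\end{equation}

For a set $V$ of blocks, let $\partial V$ consist of the blocks of $V$ that are adjacent to $V^c$, and put $V^\circ=V\setminus\partial V$. The {\em hull} of a finite contour is its union with the finite components of its complement. A contour is {\em external} if it lies in the hull of no other contour.

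We use two standard facts, see \cite[Chapter 7]{FV}. There are at most $C^n$ connected sets of size $n$ whose hull contains a given block. Moreover, if $U$ is a component of the complement of a finite connected set, then $\partial U$ is connected. So if all blocks of $\partial U$ are correct, they have a common label.

We also need the following {\em cutting property}. Suppose that all blocks of $\partial U$ are correct with label $q$. Let $\s^U$ equal $\s$ on $U^\circ$ and $\om^q$ elsewhere. Then the faulty blocks of $\s^U$ are those of $\s$ in $U$, and they have the same excess. Indeed, these blocks are at distance more than $r$ from $\partial U$, and by (G2) no new faulty block is created.

For finite $V$ and $L\in\{0,1,\dots,\infty\}$, let $\Omega^L_q(V)$ consist of the admissible configurations that equal $\om^q$ outside $V^\circ$, and all of whose contours have diameter at most $L$ and hull contained in $V^\circ$. Put
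\[
Z^L_q(V)=\sum_{\s\in\Omega_q^L(V)}W(\s).
\]
Then $0\le\log Z_q^L(V)\le CK|V|$. Superposing configurations shows that
\begin{equation}\label{eq_super}
Z_q^L(V\cup V')\ge Z_q^L(V)Z_q^L(V')\qquad\text{for disjoint }V,V'.
\end{equation}
Since $\om^q$ is $2\Z^d$-periodic, $|\Lambda|^{-1}\log Z^L_q(\Lambda)$ has a limit $p_L\in[0,CK]$ along increasing cubes $\Lambda$. By (G3), the limit does not depend on $q$.

\subsubsection{Free-energy bounds in arbitrary volumes}

\begin{lem}\label{lem_free}
There are constants $C_0,C_1$ such that, if $\beta\ge C_1K$, there is $p\in[0,CK]$ with
\[
\big|\log Z_q^\infty(V)-p|V|\big|\le C_0K|\partial V|\qquad\text{for all $q$ and all finite }V.
\]
\end{lem}

\begin{proof}
We show by induction on $L<\infty$ that
\begin{equation}\label{eq_ind}
\big|\log Z_q^L(V)-p_L|V|\big|\le C_0K|\partial V|\qquad\text{for all $q$ and all finite }V.
\end{equation}
The lemma follows on letting $L\to\infty$ along a subsequence, because $Z^L_q(V)=Z^\infty_q(V)$ for large $L$.

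\smallskip
{\em Step 1. The Peierls estimate.} Let $P$ be the probability measure proportional to $W$ on $\Omega^L_q(V)$. We claim that, for a constant $\tau$ as large as we wish,
\begin{equation}\label{eq_prob}
P(\gamma\text{ is an external contour})\le e^{-\tau|\gamma|}.
\end{equation}
For $L=0$ there are no contours. Let $L\ge1$ and assume \eqref{eq_ind} for $L-1$.

Let $\bar\gamma$ be the hull of $\gamma$, and let $U_l$ be the finite components of $\gamma^c$. Fix the spins in all blocks within distance $1$ of $\gamma$. There are at most $e^{C|\gamma|}$ choices, and they determine the label $q_l$ of each $\partial U_l$. Apply the cutting property to each $U_l$ and to $\bar\gamma^c$. By \eqref{eq_pei}, the total weight of the configurations with these spins and with $\gamma$ as an external contour is at most
\[
e^{(CK-c\beta)|\gamma|}\,Z_q^L(V\setminus\bar\gamma)\prod_lZ^L_{q_l}(U_l).
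\]
Each $U_l$ has diameter less than $L$, so $Z^L_{q_l}(U_l)=Z^{L-1}_{q_l}(U_l)$. By the induction hypothesis,
\[
Z^L_{q_l}(U_l)\le e^{2C_0K|\partial U_l|}Z^L_q(U_l).
\]
Since $\sum_l|\partial U_l|\le3^d|\gamma|$, inequality \eqref{eq_super} now bounds the probability in \eqref{eq_prob} by $\exp\{(C(1+C_0)K-c\beta)|\gamma|\}$. This proves the claim if $C_1$ is large in terms of $C_0$ and $\tau$.

In the remaining steps, no constant depends on $C_0$, $C_1$ or $L$.

\smallskip
{\em Step 2. The lower bound.} Let $\s$ have law $P$ in a large cube $\Lambda$. For a finite set $A$ of blocks, put
\[
F(A)=\Ent(\s_A)+\E\sum_{x\in A}\big(\log w_x(\s)-2\beta e_x(\s)\big),
\]
where $\Ent$ denotes Shannon entropy. Then $F(\Lambda)=\log Z^L_q(\Lambda)$, and blocks outside $\Lambda$ contribute nothing. We claim that
\begin{equation}\label{eq_F}
F(A)\le\log Z^L_q(A)+CK|\partial A|.
\end{equation}

Let $D$ be the union of those hulls of external contours that meet $\partial A$. Choosing $\tau$ large in \eqref{eq_prob} gives $\E|D|\le|\partial A|$. For $U=A\setminus D$, all blocks of $\partial U$ are correct with label $q$. Hence $\s^U\in\Omega^L_q(A)$.

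The set $D'=A\setminus U^\circ$ contains $\partial A$, each of its components meets $\partial A$, and $\E|D'|\le C|\partial A|$. There are at most $C^m$ such sets of size $m$. So the pair $(D',\s_{D'})$ has entropy at most $C|\partial A|$. Together with $\s^U$, this pair determines $\s_A$. Furthermore, passing from $\s$ to $\s^U$ only removes excess, and changes $w_x$ for $x\in A$ only if $x\in D'$. Therefore
\[
F(A)\le\Ent(\s^U)+\E\log W(\s^U)+CK|\partial A|.
\]
By Jensen's inequality, the first two terms add up to at most $\log Z^L_q(A)$. This proves \eqref{eq_F}.

Shearer's inequality \cite{CGFS} states that if every coordinate of a random vector lies in exactly $n$ sets of a family, then $n$ times its entropy is at most the sum of the entropies of its restrictions to these sets. Suppose that $V$ is a union of cells $y+\{0,1\}^d$ with $y\in2\Z^d$. The translates of $V$ by $2\Z^d$ cover each block $|V|/2^d$ times, and $(1+o(1))|\Lambda|/2^d$ of them meet $\Lambda$. With \eqref{eq_F}, we obtain
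\[
|V|\log Z^L_q(\Lambda)\le(1+o(1))|\Lambda|\big(\log Z^L_q(V)+CK|\partial V|\big).
\]
Letting $\Lambda\uparrow\Z^d$ gives
\begin{equation}\label{eq_low}
\log Z^L_q(V)\ge p_L|V|-CK|\partial V|.
\end{equation}
For general $V$, apply this to the union of the cells contained in $V$. This union misses at most $C|\partial V|$ blocks of $V$ and has boundary of size at most $C|\partial V|$. So \eqref{eq_low} holds for all finite $V$.

\smallskip
{\em Step 3. The upper bound.} Fix $V$ and a sparse sublattice of $2\Z^d$. Place in a large cube $\Lambda$ all translates of $V$ by this sublattice that fit, say $n$ of them, and let $V'$ be the rest of $\Lambda$. By \eqref{eq_super}, and \eqref{eq_low} applied to $V'$,
\[
\log Z^L_q(\Lambda)\ge n\log Z^L_q(V)+p_L\big(|\Lambda|-n|V|\big)-CK\big(n|\partial V|+|\partial\Lambda|\big).
\]
As $\Lambda\uparrow\Z^d$, the number $n$ grows proportionally to $|\Lambda|$. Dividing by $n$ gives $\log Z^L_q(V)\le p_L|V|+CK|\partial V|$.

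We take $C_0$ to be the larger of the constants in Steps 2 and 3, and then choose $C_1$ as in Step 1. This closes the induction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_even} and~\ref{thm_odd}: Non-Gibbsianness}\label{sec_non}

\subsubsection{Selecting a phase by a slab of plus blocks}

A {\em slab at height $j$} is the modification of the checkerboard in which all blocks of the layers $j$ and $j+1$ receive sign $+$. In each vertical column of blocks, this changes exactly one sign. The changed block now has two vertical neighbors of sign $+$. We call it {\em idle}, and we also call idle its vertical neighbor outside the slab. The blocks directly below and above an idle pair have opposite signs.

We adapt the terms (T1)--(T4) as follows.
\begin{itemize}
\item In the layers $j$ and $j+1$ we put $v=0$, and (T4) just counts broken edges.
\item For an idle block, (T3) is replaced by $I-v$.
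\item Consider a vertical path from the top of the block below an idle pair to the bottom of the block above it. All terms (T1) and (T2) along the path are replaced by one term: its number of broken edges minus $(\chi^++\chi^--1)$. Here $\chi^+$ and $\chi^-$ indicate that its lower and its upper endpoint are right.
\end{itemize}
All terms are still non-negative, and we again denote their sums by $e_x$. The same cancellations give \eqref{eq_excess}, with the constant lowered by $2e_*$ for each column that crosses the slab.

\begin{lem}\label{lem_select}
Consider a single slab at height $j$, and let $q=(1,(-1)^j)$. The configuration obtained from $\om^q$ by making all spins in the slab plus has excess zero. Conversely, every admissible configuration with excess zero agrees outside the slab with an element of $G_q$.
\end{lem}

\begin{proof}
In $\om^q$, the slices facing the slab are plus. So each path through an idle pair joins two right spins and has exactly one broken edge. All other terms vanish as well, by inspection.

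Conversely, suppose that the excess is zero. The blocks of sign $+$ in layer $j+2$ are idle. The paths through them start in a block of sign $+$ and end in a block of sign $-$. Since the path terms vanish, the spins along these paths are non-increasing upwards. Since $I=v$, every segment of such a block contains a plus spin, by admissibility and Lemma~\ref{lem_block}.

Hence these blocks have $a=N$ and a bottom slice of plus spins. Also, the unmodified terms (T1)--(T4) all vanish in the layers from $j+2$ upwards. Step 2 of the proof of Lemma~\ref{lem_ground} shows that layer $j+2$ is a wall with bottom $+$, and that the stripes continue upwards. The argument below the slab is symmetric.
\end{proof}

Put $R_0=2r+6$. By compactness, there is $R=R(b,d)\ge R_0$ with the following property.
\begin{itemize}
\item[(S)] If the excess vanishes within distance $R$ of a block of a slab at height $j$, then the two blocks of the same column at distance $R_0$ from the slab are correct, with label $(1,(-1)^j)$.
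\end{itemize}

\subsubsection{The interaction between distant slabs}

Let $M\ge10R$ be even. For $u\in\{-1,0,1\}$, let $\eta^u$ be the checkerboard with slabs at all heights in $2M\Z$ and in $M+u+2M\Z$. For $u=0$ all slabs select the same phase. For $u=\pm1$ consecutive slabs select different phases.

Let $n$ be a multiple of $2M$, let $\Delta=\{0,\dots,n-1\}^d$, and put
\[
\Phi_n(u)=\log\mu'(\eta=\eta^u\text{ on }\Delta).
\]
Constants in $O(\cdot)$ may depend on all parameters except $n$.

\begin{lem}\label{lem_inter}
There is $C_2$ such that, for $\beta\ge C_2K$, every even $M\ge10R$ and $u=\pm1$,
\[
\Phi_n(0)-\Phi_n(u)\ge n^d/M-O(n^{d-1})\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{proof}
Let $Y_u$ be the sum of $W(\s)$ over the $\eta^u$-admissible configurations in $\Delta$, where we keep only the terms that involve no block outside $\Delta$. The three patterns have the same density of slabs. So the DLR equations and \eqref{eq_excess} give
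\[
\Phi_n(u)=A_n+\log Y_u+O(n^{d-1}),
\]
with $A_n$ independent of $u$.

\smallskip
{\em Lower bound for $Y_0$.} Let $q=(1,1)$, and let $V$ consist of the blocks of $\Delta$ at distance more than $4$ from all slabs. Take any element of $\Omega^\infty_q(V)$ and make all spins in the slabs plus. By Lemma~\ref{lem_select}, this creates no excess. Since $|\Delta\setminus V|+|\partial V|\le Cn^d/M$, Lemma~\ref{lem_free} yields
\begin{equation}\label{eq_Y0}
\log Y_0\ge pn^d-CKn^d/M.
\end{equation}

\smallskip
{\em Upper bound for $Y_{\pm1}$.} The {\em collar} consists of the blocks of $\Delta$ within distance $R$ of a slab or of $\Delta^c$. It is connected, and its size lies between $n^d/M$ and $Cn^d/M$. Let $\Gamma$ be the connected component containing the collar in the union of the collar and the incorrect blocks. Each component $U$ of $\Delta\setminus\Gamma$ has a boundary of correct blocks with a common label. We claim that, for large $n$,
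\begin{equation}\label{eq_Gamma}
\sum_{x\in\Gamma}e_x\ge c|\Gamma|.
\end{equation}

Call a block of $\Gamma$ {\em charged} if it has positive excess, and call a block {\em inner} if its distance from the slabs and from $\Delta^c$ is at least $R_0$. As in \eqref{eq_pei}, every incorrect inner block of $\Gamma$ is within distance $2r$ of a charged block. Thus there are at least $c|\Gamma\setminus\text{collar}|$ charged blocks.

It remains to find $cn^d/M$ charged blocks. Consider the stretch of a column between two consecutive slabs, including its two endpoints in the slabs, at distance more than $2R$ from $\Delta^c$. Suppose that no charged block lies within distance $R$ of it. Then (S) applies at both ends and gives two correct blocks with different labels.

On the other hand, no inner block of the stretch is an incorrect block of $\Gamma$. So its inner blocks in the collar are correct, and the label is constant along each of the two end pieces. Its part outside the collar avoids $\Gamma$. This part therefore lies in one component $U$, and it begins and ends in $\partial U$. Hence the labels at the two ends agree, a contradiction.

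There are at least $cn^d/M$ such stretches, and a block is within distance $R$ of at most $C$ of them. This proves \eqref{eq_Gamma}.

Now fix $\Gamma$ and the spins in the blocks within distance $1$ of it. Apply the cutting property and the upper bound of Lemma~\ref{lem_free} to each component $U$. We have $\sum_U|\partial U|\le3^d|\Gamma|$ and $p\ge0$, and there are at most $C^m$ choices of $\Gamma$ with $|\Gamma|=m$. Therefore
\[
Y_{\pm1}\le e^{pn^d}\sum_{m\ge n^d/M}e^{(CK-c\beta)m}.
\]
Comparison with \eqref{eq_Y0} proves the lemma if $C_2\ge C_1$ is large enough.
\end{proof}

\subsubsection{Non-removable discontinuities for $\mu'$}

\begin{proof}[Proof of Theorems~\ref{thm_even} and~\ref{thm_odd}]
Put $\beta_0=2C_2$ and $h_0=1/(2C_2)$. Then $\beta\ge C_2K$ whenever $\beta\ge\beta_0$ and $|h|\le h_0$. Suppose that the conditional law of $\eta_0$ given all other block spins has a continuous version $\gamma'$.

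Given all spins outside a block, each value of its block spin has probability bounded away from zero. So $\mu'$ has full support, and $\gamma'$ is bounded away from zero almost everywhere, hence everywhere. The function
\[
g(\eta)=\log\frac{\gamma'(-\eta_0|\eta)}{\gamma'(\eta_0|\eta)}
\]
is therefore bounded and uniformly continuous. Let $\delta(\ell)$ be its maximal oscillation among configurations that agree within distance $\ell$ of the origin. Then $\delta(\ell)\to0$ as $\ell\to\infty$.

Consider a cylinder event on $\Delta$, and flip its block spin at $x\in\Delta$. By translation invariance, the logarithm of its probability changes by an amount between the infimum and the supremum of $g(\eta_{x+\cdot})$ over $\eta$ in the cylinder.

For $u\in\{-1,0\}$, let $X_u$ be the set of blocks on which $\eta^u$ and $\eta^{u+1}$ differ. Then $X_0=X_{-1}+\mathbf e_1+\mathbf e_2$ and $|X_u\cap\Delta|\le n^d/M$. Pass from $\eta^u$ to $\eta^{u+1}$ on $\Delta$ by flipping the blocks of $X_u\cap\Delta$ in lexicographic order.

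Compare the flip at $x\in X_{-1}$ with the flip at $x+\mathbf e_1+\mathbf e_2\in X_0$. Suppose that $x$ is at distance more than $M$ from $\Delta^c$. Then the two flips see the same configuration within distance $M/2$, because the translation preserves the checkerboard and the slabs at heights in $2M\Z$ are further away. So their effects differ by at most $\delta(M/2)$. The other flips contribute $O(n^{d-1})$ in total. Hence
\[
\big|\Phi_n(1)-2\Phi_n(0)+\Phi_n(-1)\big|\le\delta(M/2)\,n^d/M+O(n^{d-1}).
\]

By Lemma~\ref{lem_inter}, the left-hand side is at least $2n^d/M-O(n^{d-1})$. Letting $n\to\infty$ gives $\delta(M/2)\ge2$ for all large even $M$. This contradicts $\delta(\ell)\to0$, so $\mu'$ has no quasilocal specification.
\end{proof}

\end{document}
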